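\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ov}{\overline}
\newcommand{\ac}{\widehat{c}}
\newcommand{\ach}{\widehat{\operatorname{ch}}}
\newcommand{\sch}{\widetilde{\operatorname{ch}}}
\newcommand{\adeg}{\widehat{\deg}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\numberwithin{equation}{subsection}
\begin{document}

\title[The Bogomolov--Gieseker inequality on arithmetic surfaces]
{An elementary proof of the Bogomolov--Gieseker inequality on arithmetic surfaces}
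\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moriwaki showed that a Hermitian vector bundle $\ov E$ of rank $r$ on an
arithmetic surface, semistable on the geometric generic fiber, satisfies
\[
\ac_2(\ov E)-\frac{r-1}{2r}\,\ac_1(\ov E)^2\ge 0 .
\]
We give a short proof by pushing tensor powers down to the projective line,
where they split. It uses no Einstein--Hermitian metric, no analytic torsion,
and neither the Riemann--Roch theorem of Gillet--Soul\'e nor the arithmetic
Hodge index theorem.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A vector bundle on a polarized smooth projective variety is \emph{semistable}
if the ratio of degree to rank never increases when one passes to a non-zero
subsheaf. On a complex surface, the Chern classes of a semistable bundle of
rank $r$ obey the Bogomolov--Gieseker inequality
$c_2\ge\frac{r-1}{2r}c_1^2$ (cf.\ \cite{Bo} and \cite{Gi}).
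Moriwaki \cite{Mo94} established its counterpart for the arithmetic Chern
classes of Gillet and Soul\'e. Our aim is to give an elementary proof of his
theorem.

\begin{mainthm}
Let $X$ be an arithmetic surface over the ring of integers $O_K$ of a number
field, and $\ov E=(E,h)$ a Hermitian vector bundle of rank $r$ on $X$.
Suppose that $E$ is semistable on $X\otimes_{O_K}\ov\QQ$. Then
\[
\ac_2(\ov E)-\frac{r-1}{2r}\,\ac_1(\ov E)^2\ge 0 .
\]
\end{mainthm}

As in \cite{Mo94}, the surface need not be regular, nothing is assumed on the
closed fibers, and $h$ is any $C^\infty$ metric. The case
$\ov E=\ov L\oplus\ov\OO_X$ with $\deg L_K=0$ is the inequality
$\ac_1(\ov L)^2\le0$ of Faltings \cite{Fa} and Hriljac \cite{Hr}, which we
therefore reprove.

Moriwaki's proof reduces to an Einstein--Hermitian metric and applies the
arithmetic Riemann--Roch theorem \cite{GS92} on $\PP(E)$. It then bounds the
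analytic torsion, as well as the degrees of lattices of sections. Miyaoka had
announced such an inequality in 1988; see Soul\'e \cite[Theorem~1]{So}. The
relative version of Kawaguchi and Moriwaki \cite[Theorem~8.1]{KM} also goes
through Einstein--Hermitian metrics and arithmetic Riemann--Roch. Recently
Zhang \cite{Zh} deduced the theorem from a general height inequality for
fibrations over curves. He needs no special metric, but he still uses
arithmetic Riemann--Roch, a heat kernel estimate for the torsion, and Gromov's
inequality.

In the proof below, the only analysis is Stokes' theorem, a cut-off function,
and the formula of Bott and Chern for a change of metric. Semistability enters
through the following classical fact, which has a purely algebraic proof.
(The corresponding fact for symmetric powers is used in \cite{Mo94}.)

\begin{thmA}[{cf.\ \cite[Theorem 3.1.4]{HL}}]
On a smooth projective curve over an algebraically closed field of
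characteristic zero, a tensor product of semistable vector bundles is
semistable.
\end{thmA}

Put $\ov V=\ov E\otimes\ov E^\vee$ and $R=r^2$. The Main Theorem says that
$\ach_2(\ov V)\le0$. We prove this in four steps.

\subsection*{Step 1}
We choose a finite morphism $\pi:X\to\PP^1_\ZZ$. At an arbitrarily small cost,
we make $h$ flat above a neighborhood of the branch points.

\subsection*{Step 2}
Let $W_n$ be the pull-back of $\pi_*(V^{\otimes n})$ to a Galois closure of
$\pi$. It is filtered by the conjugates of $V^{\otimes n}$, twisted by fixed
line bundles. For a suitable metric, this shows that $\ach_2(\ov W_n)$ is a
fixed positive multiple of $nR^n\ach_2(\ov V)$, up to $O(R^n)$
(cf.\ Proposition~\ref{prop:image}).

\subsection*{Step 3}
On $\PP^1_\QQ$ the bundle $\pi_*(V^{\otimes n})$ is a sum of line bundles, and
semistability bounds their degrees independently of $n$. It follows that, for
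\emph{any} flag of $W_n$, the number $\ach_2(\ov W_n)$ is at most a constant
times the sum of the absolute values of the arithmetic degrees of the quotients
(cf.\ Proposition~\ref{prop:split}).

\subsection*{Step 4}
For a flag coming from the tensor structure, each of these degrees is, up to a
bounded term, a sum of $n$ independent terms of mean zero. Their average size
is thus $O(\sqrt n)$. Comparing with Step~2, we get
$n\,\ach_2(\ov V)\le O(\sqrt n)$.

\medskip
Several ingredients are borrowed. Amplifying the discriminant by tensor
operations is Bogomolov's idea. Lemma~\ref{lem:second} goes back to \cite{BC}
and \cite{Do}, and its sign is exploited in \cite[\S7]{Mo94}.
Proposition~\ref{prop:split} is modeled on the usual estimate of a discriminant
along a Harder--Narasimhan filtration (see for instance \cite{La}); for bounds
on arithmetic degrees of subsheaves, compare \cite{Mo08}. The existence of
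$\pi$ is a theorem of B.~Green (cf.\ \cite{CPT}), and the study of a curve by
splitting direct images on the line dates from Dedekind and Weber.
Proposition~\ref{prop:image} is a simple formula of Riemann--Roch type for a
finite map, which we verify by hand; a general theory is in \cite{BFL}. The
count in Step~4 is familiar from Diophantine approximation (cf.\ \cite{FW}).
What seems to be new is the use of the projective line to bound $\ach_2$, in
place of the determinant of cohomology.

\section{Preliminaries on arithmetic Chern numbers}

We recall what is needed from \cite{GS90a} and \cite{GS90b}, and prove two
lemmas on metrics.

\subsection{Conventions}
An \emph{arithmetic surface} is an integral scheme $X$ of dimension two,
projective and flat over $\ZZ$, with smooth generic fiber $X_\QQ$. A surface
over $O_K$ is regarded as one over $\ZZ$. Thus $X_\QQ=X_K$, and $X(\CC)$ is the
disjoint union of all the infinite fibers. Metrics are $C^\infty$. As in
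\cite{Mo94}, we do not impose invariance under complex conjugation, which plays
no role here. Subbundles have locally free quotients, and subquotients always
carry the induced metrics.

Desingularizations exist by \cite{Lip}, and passing to one changes neither the
generic fiber nor the Chern numbers (cf.\ \cite[\S2]{GS92}). So from now on
\emph{all arithmetic surfaces are regular}.

\subsection{The arithmetic Chern character}\label{ss:ch}
We identify a class of codimension two with its arithmetic degree, and write
$\ov L\cdot\ov M$ for $\ac_1(\ov L)\,\ac_1(\ov M)$. We have
\[
\ach=\rk+\ac_1+\ach_2,\qquad \ac_1(\ov E)=\ac_1(\det\ov E),\qquad
\ach_2=\tfrac12\ac_1^{\,2}-\ac_2 .
\]
The character $\ach$ is multiplicative on tensor products, and dualizing
changes only the sign of $\ac_1$. Pull-back by a surjective morphism $g$ of
arithmetic surfaces multiplies all Chern numbers by $\deg g$.

For an exact sequence $\mathcal E:0\to\ov S\to\ov E\to\ov Q\to0$, we have
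\begin{equation}\label{eq:bc}
\ach_2(\ov E)-\ach_2(\ov S)-\ach_2(\ov Q)
=\frac12\int_{X(\CC)}\sch_2(\mathcal E).
\end{equation}
The Bott--Chern class $\sch_2$ is a $(1,1)$-form modulo
$\operatorname{Im}\partial+\operatorname{Im}\bar\partial$. It is defined for
such sequences on any complex manifold, commutes with pull-back, and vanishes
when the sequence splits holomorphically and orthogonally. For a smooth family
of metrics $h_t$ with curvatures $\Theta_t$, the formula of Bott and Chern
(\cite{BC}, \cite[Corollary~1.30]{BGS}) reads
\begin{equation}\label{eq:var}
\frac{d}{dt}\,\ach_2(E,h_t)
=-\frac{\sqrt{-1}}{4\pi}\int_{X(\CC)}\tr\bigl(h_t^{-1}\dot h_t\,\Theta_t\bigr).
\end{equation}

\subsection{Flags}\label{ss:flags}
A \emph{flag} is a filtration by subbundles whose successive quotients are line
bundles. A \emph{modification} is a birational morphism of arithmetic surfaces.
Any flag given at the generic point extends after a modification: desingularize
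its closure in the flag bundle.

A flag of $\ov W$ with quotients $\ov N_1,\dots,\ov N_m$ induces flags of
$\ov W^{\otimes k}$ and $\bigwedge^k\ov W$, with quotients
\[
\ov N_I=\ov N_{i_1}\otimes\dots\otimes\ov N_{i_k}.
\]
Here $I=(i_1,\dots,i_k)$ runs over all sequences in the first case, and over
the strictly increasing ones in the second. To see this, take local frames
adapted to the flag, and order the monomials by $i_1+\dots+i_k$, breaking ties
in a fixed way. An adapted orthonormal basis at each complex point shows that
the metrics agree.

\begin{lemma}\label{lem:second}
Let $0=W_0\subset\dots\subset W_l=W$ be a filtration of a Hermitian vector
bundle $\ov W$ on $X$ by subbundles. Then
\[
\ach_2(\ov W)=\sum_{j=1}^l\ach_2(\ov{W_j/W_{j-1}})-\int_{X(\CC)}\eta ,
\]
where $\eta\ge0$ is a $(1,1)$-form determined locally by the filtered Hermitian
bundle. This form is additive for orthogonal sums of filtered bundles, and it
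vanishes on any open set where the filtration splits holomorphically and
orthogonally.
\end{lemma}

\begin{proof}
First consider a sequence $\mathcal E:0\to\ov S\to\ov E\to\ov Q\to0$ with
induced metrics. In the orthogonal $C^\infty$ decomposition $E=S\oplus Q$, we
have
\[
\bar\partial_E=\begin{pmatrix}\bar\partial_S&\beta\\0&\bar\partial_Q\end{pmatrix},
\qquad \beta\in A^{0,1}(\Hom(Q,S)).
\]
Replacing $\beta$ by $z\beta$ gives sequences $\mathcal E_z$, which together
form one holomorphic sequence on $X(\CC)\times\CC$. Hence
$b(z)=\frac12\int\sch_2(\mathcal E_z)$ is continuous, and $b(0)=0$.

For $t>0$, the sequence $\mathcal E_t$ is isometric to $\mathcal E$ with the
metric $h_t=t^2h_S\oplus h_Q$, and $h_t^{-1}\dot h_t$ is $2/t$ times the
projection to $S$. The $S$-block of the curvature is
$\Theta_S-t^2\beta\wedge\beta^*$. So \eqref{eq:bc}, together with
\eqref{eq:var} for $E$ and for $S$, gives
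\[
b'(t)=-\frac{t\sqrt{-1}}{2\pi}\int\tr(\beta^*\wedge\beta),
\qquad\text{whence}\qquad
b(1)=-\frac{\sqrt{-1}}{4\pi}\int\tr(\beta^*\wedge\beta).
\]
Now let $\beta_j$ be the form attached to $W_{j-1}\subset W_j$. Then
$\eta=\frac{\sqrt{-1}}{4\pi}\sum_j\tr(\beta_j^*\wedge\beta_j)$ has all the
stated properties.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $(E,h)$ be a Hermitian vector bundle on $X$, and $Z\subset X(\CC)$ a finite
set. One can change $h$ so that $E$ has an orthonormal holomorphic frame near
$Z$, while changing $\ac_1^{\,2}$ and $\ac_2$ arbitrarily little.
\end{lemma}

\begin{proof}
Around each point of $Z$, take a coordinate $z$ centered there and a
holomorphic frame whose Gram matrix is $G=1+O(|z|)$. Let $\chi:\CC\to[0,1]$ be
smooth, equal to $1$ near $0$, and supported in the unit disc. For small
$\varepsilon>0$, define metrics $h_t$ by
\[
G_t=G+t\chi(z/\varepsilon)(1-G),\qquad 0\le t\le1,
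\]
on the discs $|z|\le\varepsilon$, and by $h_t=h$ elsewhere. The frames are
orthonormal for $h_1$ near $Z$.

On these discs $\dot G_t=O(\varepsilon)$, the matrix $G_t^{-1}$ and the first
derivatives of $G_t$ are $O(1)$, and the second derivatives are
$O(1/\varepsilon)$. Thus $\Theta_t=O(1/\varepsilon)$. The integrand in
\eqref{eq:var} is therefore uniformly bounded, and its support has area
$O(\varepsilon^2)$. The same estimates hold for $\det G_t$. Hence both
$\ach_2(\ov E)$ and $\ach_2(\det\ov E)=\frac12\ac_1(\ov E)^2$ change by
$O(\varepsilon^2)$.
\end{proof}

\section{Bundles that split on the generic fiber}

This section contains the basic estimate. Let $\rho:Y\to\PP^1_\ZZ$ be a
surjective morphism from an arithmetic surface. Let $\ov H$ be the pull-back of
$\OO(1)$ with the Fubini--Study metric. Then $c_1(\ov H)\ge0$, and $H$ is
generated by two sections of norm at most $1$ everywhere.

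\begin{proposition}\label{prop:split}
Let $\ov W$ be a Hermitian vector bundle on $Y$ having a flag with quotients
$\ov N_1,\dots,\ov N_m$. Suppose that
$W_\QQ\simeq\bigoplus_{k=1}^m H_\QQ^{\otimes a_k}$, with $|a_k|\le a$ for all
$k$. Then
\[
\ach_2(\ov W)\le a\sum_{i=1}^m|\ov N_i\cdot\ov H| .
\]
\end{proposition}

We begin with two standard facts.

\begin{lemma}\label{lem:line}
Let $\ov L$ be a Hermitian line bundle on $Y$.
\begin{enumerate}
\item If $L_\QQ$ is trivial, then $\ov L^2\le0$.
\item If $L$ has a non-zero section $s$ with $\|s\|\le1$ everywhere, then
$\ov L\cdot\ov H\ge0$. In particular, $\ov H^2\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A trivialization of $L_\QQ$ represents $\ac_1(\ov L)$ by a pair $(D,u)$,
with $D$ vertical and $u$ a smooth real function. By Stokes' theorem,
\[
\ov L^2=D^2+\frac12\int u\,dd^cu=D^2-\frac12\int du\wedge d^cu\le D^2 .
\]
Moreover $D^2\le0$, because the intersection form on the components of a fiber
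is negative semi-definite (Zariski's lemma, \cite[Theorem~9.1.23]{Liu}).

(2) Write $\operatorname{div}(s)=\sum m_CC$. Then
\[
\ov L\cdot\ov H=\sum m_C\,\adeg(\ov H|_C)-\int\log\|s\|\,c_1(\ov H).
\]
Each $\adeg(\ov H|_C)$ is non-negative, since one of the two generating
sections is non-zero on $C$. The integral is non-positive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Arrange that $a_1\ge\dots\ge a_m$. After a modification, $W$ has a second flag
$0=F_0\subset\dots\subset F_m=W$ with
$(F_k)_\QQ=\bigoplus_{i\le k}H_\QQ^{\otimes a_i}$. Put
\[
y_k=\det\ov F_k\cdot\ov H,\qquad
p=\sum_i\max(\ov N_i\cdot\ov H,\,0),\qquad
q=\sum_i\max(-\ov N_i\cdot\ov H,\,0).
\]
Then $y_0=0$ and $y_m=p-q$.

We claim that $y_k\le p$. Consider the flag of $\bigwedge^k\ov W$ with
quotients $\ov N_I$ (cf.\ \ref{ss:flags}), and its first term that contains
$\det F_k$. Projecting to the corresponding quotient gives a non-zero map
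$\det\ov F_k\to\ov N_I$ of norm at most $1$ everywhere. By
Lemma~\ref{lem:line}(2), $y_k\le\ov N_I\cdot\ov H\le p$.

Let $\ov L_k=\ov{F_k/F_{k-1}}$. Lemma~\ref{lem:line}(1) applies to
$\ov L_k\otimes\ov H^{\otimes(-a_k)}$, and gives
\[
\tfrac12\ov L_k^2\le a_k\,\ov L_k\cdot\ov H-\tfrac12a_k^2\,\ov H^2
\le a_k(y_k-y_{k-1}).
\]
By Lemma~\ref{lem:second} and summation by parts,
\begin{align*}
\ach_2(\ov W)\le\sum_{k=1}^m\tfrac12\ov L_k^2
&\le\sum_{k=1}^{m-1}(a_k-a_{k+1})\,y_k+a_my_m\\
&\le(a_1-a_m)p+a_m(p-q)=a_1p-a_mq\le a(p+q).\qedhere
\end{align*}
\end{proof}

\section{Direct images on the projective line}

We now produce bundles to which Proposition~\ref{prop:split} applies. The first
lemma is known (cf.\ \cite[Theorem~1.2]{CPT}); we recall its proof.

\begin{lemma}\label{lem:finite}
Every arithmetic surface $X$ has a finite flat morphism $\pi:X\to\PP^1_\ZZ$.
\end{lemma}

\begin{proof}
Let $A$ be an ample line bundle. A reduced horizontal curve $Z\subset X$ is the
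spectrum of an order in a product of number fields, so $\Pic(Z)$ is finite. By
Serre vanishing, some positive power of $A$ therefore has a section on $X$
without zeros on $Z$.

Only finitely many fibers of $X\to\Spec H^0(X,\OO_X)$ are reducible, so we can
choose $Z$ to meet every vertical curve. The resulting section $s_0$ has a
horizontal zero set. Applying the same remark to this zero set, we get a
section $s_1$ having no common zero with $s_0$. Suitable powers of $s_0$ and
$s_1$ define $\pi$. It is finite because $\pi^*\OO(1)$ is ample, and flat
because both schemes are regular of dimension two.
\end{proof}

Fix such a morphism $\pi$, and let $d$ be its degree.

\begin{lemma}\label{lem:bounded}
There is an integer $a\ge1$ with the following property. If $V$ is a vector
bundle on $X$, of any rank, which is semistable of degree $0$ on the geometric
generic fiber, then $(\pi_*V)_\QQ\simeq\bigoplus_k\OO(a_k)$ with
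$-a\le a_k\le0$.
\end{lemma}

\begin{proof}
A vector bundle on the projective line over any field is a sum of line bundles
(see \cite{HM}). Let $\omega$ be the canonical bundle of $X_\QQ$, and choose
$a\ge1$ such that $\omega\otimes\pi^*\OO(1-a)$ has negative degree. On $X_\QQ$,
semistability and Serre duality give
\[
H^0(V\otimes\pi^*\OO(-1))=0,\qquad
H^1(V\otimes\pi^*\OO(a-1))\simeq\Hom(V,\omega\otimes\pi^*\OO(1-a))^\vee=0 .
\]
Since $\pi$ is finite, it follows that $H^0(\OO(a_k-1))=0$ and
$H^1(\OO(a_k+a-1))=0$ for every $k$. These are the two bounds.
\end{proof}

\subsection{The Galois closure}\label{ss:galois}
Normalize $\PP^1_\ZZ$ in a Galois closure of the extension of function fields
given by $\pi$, and desingularize. We obtain an arithmetic surface
$\rho:Y\to\PP^1_\ZZ$ and $d$ distinct morphisms $g_1,\dots,g_d:Y\to X$ with
$\pi g_j=\rho$. Note that $\sum_j\deg g_j=\deg\rho$.

For a vector bundle $V$ on $X$, put $T(V)=\rho^*\pi_*V$. Pulling back
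$\pi^*\pi_*V\to V$ by $g_j$ gives evaluation maps $e_j:T(V)\to g_j^*V$. By
Galois theory, $(e_1,\dots,e_d)$ is an isomorphism at the generic point. So the
saturated subsheaves
\[
T_j(V)=\bigcap_{i>j}\Ker e_i\qquad(0\le j\le d)
\]
filter $T(V)$, and $T_j(V)$ has rank $j\rk V$. After a modification of $Y$, the
$T_j(\OO_X)$ form a flag. Then $e_j$ identifies the $j$-th quotient of this
flag with an invertible ideal $M_j\subset\OO_Y$.

A vector bundle of constant rank over a semi-local ring is free. As $\pi$ is
finite, $\PP^1_\ZZ$ is thus covered by open sets $U$ such that $V$ is free on
$\pi^{-1}(U)$. Hence, for every $V$, the $T_j(V)$ are subbundles, and $e_j$
induces an isomorphism
\begin{equation}\label{eq:graded}
T_j(V)/T_{j-1}(V)\simeq M_j\cdot g_j^*V=M_j\otimes g_j^*V .
\end{equation}

Let $\Sigma\subset\PP^1(\CC)$ be the finite set of branch points of
$X(\CC)\to\PP^1(\CC)$. If $y\in Y(\CC)$ and $\rho(y)\notin\Sigma$, then
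$g_1(y),\dots,g_d(y)$ are exactly the points above $\rho(y)$. Indeed, distinct
lifts of a morphism from a connected scheme to an \'etale cover agree nowhere.

\begin{proposition}\label{prop:image}
Let $B\subset\PP^1(\CC)$ be an open neighborhood of $\Sigma$. There are metrics
on $M_1,\dots,M_d$ and a constant $c$ with the following property. Let $\ov V$
be any Hermitian vector bundle on $X$ which satisfies $\ac_1(\ov V)=0$ and has
an orthonormal holomorphic frame on $\pi^{-1}(B)$. Then $T(V)$ has a metric for
which the maps \eqref{eq:graded} are isometries and
\[
\ach_2(\ov{T(V)})=(\deg\rho)\,\ach_2(\ov V)+c\rk V .
\]
\end{proposition}

\begin{proof}
At a point $w\notin\Sigma$, the fiber of $\pi_*V$ is
$\bigoplus_{\pi(x)=w}V_x$. We call the orthogonal sum of the metrics of the
$V_x$ the \emph{sum metric}. Give $\OO_X$ the trivial metric. By a partition of
unity, fix a metric $k$ on $\pi_*\OO_X$ over all of $\PP^1(\CC)$ which is the
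sum metric outside a compact set $B'$, where $\Sigma\subset B'\subset B$. It
induces metrics on $T(\OO_X)$ and on the $M_j$. Let $\eta_0$ be the form of
Lemma~\ref{lem:second} for the flag of $T(\OO_X)$, and put
\[
c=\sum_j\ach_2(\ov M_j)-\int\eta_0 .
\]

Let $m=\rk V$. Over $B$, the given frame identifies $\pi_*V$ with
$(\pi_*\OO_X)^{\oplus m}$. We give $\pi_*V$ the metric $k^{\oplus m}$ over $B$,
and the sum metric outside $B'$. The two agree on $B\setminus B'$, since the
frame is orthonormal. Pull this metric back to $T(V)$. Then $Y(\CC)$ is covered
by the following two open sets.
\begin{enumerate}
\item On $\rho^{-1}(B)$, the filtered Hermitian bundle $\ov{T(V)}$, with its
maps $e_j$ to the $g_j^*\ov V$, is the orthogonal sum of $m$ copies of the same
data for $\ov\OO_X$.
\item Outside $\rho^{-1}(B')$, the map $(e_1,\dots,e_d)$ is a holomorphic
isometry of $\ov{T(V)}$ onto $\bigoplus_jg_j^*\ov V$, which splits the
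filtration. The same is true for $\ov\OO_X$.
\end{enumerate}
On both sets, the maps \eqref{eq:graded} are isometries, and the form $\eta$ of
the filtration of $\ov{T(V)}$ equals $m\eta_0$. (On the second set both forms
vanish.) By Lemma~\ref{lem:second}, and because $\ac_1(\ov V)=0$, we get
\[
\ach_2(\ov{T(V)})=\sum_j\ach_2(\ov M_j\otimes g_j^*\ov V)-m\int\eta_0
=\sum_j(\deg g_j)\,\ach_2(\ov V)+cm .\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

We carry out the four steps described in the Introduction.

\subsection{Step 1}
Take $\pi$, $\rho:Y\to\PP^1_\ZZ$ and $\Sigma$ as in \S3, and $\ov H$ as in \S2.
By Lemma~\ref{lem:flat}, it suffices to prove the theorem when $\ov E$ has an
orthonormal holomorphic frame near $\pi^{-1}(\Sigma)$. As $\pi$ is proper, this
frame is defined on $\pi^{-1}(B)$ for some open neighborhood $B$ of $\Sigma$.

Put $\ov V=\ov E\otimes\ov E^\vee$ and $R=r^2$. By \ref{ss:ch}, we have
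$\ac_1(\ov V)=0$ and
\[
\ach_2(\ov V)=2r\,\ach_2(\ov E)-\ac_1(\ov E)^2
=-2r\Bigl(\ac_2(\ov E)-\frac{r-1}{2r}\,\ac_1(\ov E)^2\Bigr).
\]
So we must show that $\ach_2(\ov V)\le0$.

\subsection{Step 2}
For every $n\ge1$, the bundle $\ov V^{\otimes n}$ has an orthonormal
holomorphic frame on $\pi^{-1}(B)$. Since $\ach$ is multiplicative,
$\ac_1(\ov V^{\otimes n})=0$ and
$\ach_2(\ov V^{\otimes n})=nR^{n-1}\ach_2(\ov V)$. Let $\ov W_n$ be
$T(V^{\otimes n})$ with the metric of Proposition~\ref{prop:image}. Then
\begin{equation}\label{eq:main}
\ach_2(\ov W_n)=(\deg\rho)\,nR^{n-1}\,\ach_2(\ov V)+cR^n .
\end{equation}

\subsection{Step 3}
Pulling everything back by one modification of $Y$, independent of $n$, we may
assume that each $g_j^*\ov V$ has a flag. Denote its quotients by
$\ov L_{j,1},\dots,\ov L_{j,R}$, and put $x_{j,i}=\ov L_{j,i}\cdot\ov H$. By
Proposition~\ref{prop:image} and \ref{ss:flags}, the bundle $\ov W_n$ has a
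flag with quotients
\[
\ov M_j\otimes\ov L_{j,i_1}\otimes\dots\otimes\ov L_{j,i_n},
\qquad 1\le j\le d,\quad I=(i_1,\dots,i_n)\in\{1,\dots,R\}^n .
\]
By Theorem~A, $V^{\otimes n}$ is semistable of degree $0$ on the geometric
generic fiber. By Lemma~\ref{lem:bounded}, $(W_n)_\QQ$ is therefore a sum of
powers of $H_\QQ$ with exponents in $[-a,0]$, where $a$ does not depend on $n$.
Proposition~\ref{prop:split} gives
\begin{equation}\label{eq:upper}
\ach_2(\ov W_n)\le a\sum_{j=1}^d\Bigl(R^n\,|\ov M_j\cdot\ov H|
+\sum_I|x_{j,i_1}+\dots+x_{j,i_n}|\Bigr).
\end{equation}

\subsection{Step 4}
Since $\ac_1(\ov V)=0$, we have $\sum_ix_{j,i}=0$ for each $j$. Put
$v_j=\frac1R\sum_ix_{j,i}^2$. When we expand the square, the cross terms sum to
zero, so
\[
\sum_I(x_{j,i_1}+\dots+x_{j,i_n})^2=nR^nv_j .
\]
By the Cauchy--Schwarz inequality, the sum over $I$ in \eqref{eq:upper} is at
most $R^n\sqrt{nv_j}$. Combining \eqref{eq:main} with \eqref{eq:upper} and
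dividing by $nR^n$, we obtain
\[
\frac{\deg\rho}{R}\,\ach_2(\ov V)\le
\frac1n\Bigl(a\sum_{j=1}^d|\ov M_j\cdot\ov H|-c\Bigr)
+\frac{a}{\sqrt n}\sum_{j=1}^d\sqrt{v_j}.
\]
None of $a$, $c$, $\ov M_j$ and $v_j$ depends on $n$. Letting $n\to\infty$
gives $\ach_2(\ov V)\le0$, and the Main Theorem is proved. \qed

\end{document}
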